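\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator{\con}{conv}
\DeclareMathOperator{\heit}{ht}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Gorenstein polytopes with $h^*$-trinomials]
{A short proof of the classification of Gorenstein polytopes
with $h^*$-trinomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higashitani, Nill and Tsuchiya classified the lattice polytopes whose
$h^*$-polynomial is a palindromic trinomial of degree greater than two.
Their proof combines two classification theorems of Batyrev and Hofscheier
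with a long case analysis. We give a short elementary proof that needs
neither theorem. Averaging the height over the finite group of the simplex
produces an element whose coordinates are unit fractions. If this element
has order two or three, a second average determines the group. Otherwise,
counting zero coordinates leaves just three groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notions and terminology}

We first fix the language of Ehrhart theory; details can be found in
\cite{BR}. Let $\Delta\subset\RR^d$ be a $d$-dimensional \emph{lattice
polytope}, so that its vertices lie in $\ZZ^d$. Two such polytopes are
\emph{isomorphic} if an affine automorphism of $\ZZ^d$ carries one to the
other. The \emph{$h^*$-polynomial} $h^*_\Delta(t)=\sum_i h_i^*t^i$ is defined
by
\[
1+\sum_{j\ge1}\sharp(j\Delta\cap\ZZ^d)\,t^j
=\frac{h^*_\Delta(t)}{(1-t)^{d+1}}.
\]
Its degree is the \emph{degree} of $\Delta$, and $\Delta$ is
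\emph{Gorenstein} if $h^*_\Delta$ is palindromic. Since
$h_1^*=\sharp(\Delta\cap\ZZ^d)-d-1$, a lattice polytope with $h_1^*=0$ is an
\emph{empty simplex}, that is, a simplex whose only lattice points are its
vertices.

The \emph{lattice pyramid} over $\Delta$ is
$\con(\Delta\times\{0\},(0,\ldots,0,1))\subset\RR^{d+1}$, considered up to
isomorphism. It has the same $h^*$-polynomial as $\Delta$, so lattice
pyramids can be left out of a classification.

\subsection{Background}

This note concerns $h^*$-polynomials of the form $1+(m-2)t^k+t^{2k}$ with
$m\ge3$. We review the related results and say which ideas we take from them.

\begin{enumerate}
\item \emph{Binomials.} Batyrev and Hofscheier classified the lattice
polytopes with $h^*$-polynomial $1+at^k$, $k\ge2$. In dimension $2k-1$ this
is their generalization of White's theorem \cite{BH1}. In higher dimensions
the answer is given by simplex codes \cite{BH2}. We use their language of
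finite groups, but neither classification.\medskip

\item \emph{Palindromic trinomials.} The case $k=1$ is due to Batyrev and
Juny \cite{BJ}. The case $k\ge2$, stated below as Theorem~\ref{main}, is due
to Higashitani, Nill and Tsuchiya \cite{HNT}, and theirs is the only earlier
proof we know. They determine the group element of height $2k$ by four
separate counting arguments. They then distinguish groups with one, two, or
more invariant factors, and apply the theorems in (1) to subgroups in a
series of subcases. From \cite{HNT} we keep two ideas: to begin with the
element of height $2k$, and to compare sizes of supports.\medskip

\item \emph{Recent work on simplices.} Tsuchiya \cite{T1} showed that, for a
Gorenstein simplex of degree $s$ which is not a lattice pyramid, the element
of height $s$ has no zero coordinate, and that in dimension $2s-1$ the group
is a binary code containing the all-one vector. In \cite{T2} he determines
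coordinates of group elements by summing heights over cosets, which is close
to our proof of Lemma~\ref{unit}. In \cite{T3} he proved the volume bound
conjectured in \cite{HNT} for $1+at^k+bt^{2k}$ with $b\ge2$, by counting
supports over cosets. That paper relies on the classification in \cite{BH2}
and quotes \cite{HNT} for $b=1$.\medskip

\item \emph{Codes with few weights.} Bonisoli \cite{Bon} classified the
linear codes of constant weight. Jungnickel and Tonchev \cite{JT} proved a
variant which characterizes replicated first order generalized Reed--Muller
codes among two-weight codes. These are the codes that appear in
Section~\ref{caseone}, where we identify them directly. Averaging one
coordinate at a time, as in the Plotkin bound \cite{Plo}, and reading off
column multiplicities from subcodes of codimension one are standard devices
of coding theory.
\end{enumerate}

\subsection{Classification of palindromic $h^*$-trinomials}

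We prove the full classification (Theorem~\ref{main}), including the explicit
generators and the converse. Apart from the standard dictionary between
simplices and groups, the proof uses no outside results.

The simplification comes from doing one step first. Palindromicity fixes the
mean height of the group, and this forces the group to contain
$u=(1/n_0,\ldots,1/n_d)$, where $n_i$ is the number of values taken by the
$i$-th coordinate. Thus a single element controls the denominators of all the
others. The structure of the group, for which \cite{HNT} needs the binomial
classification, can then be read off from $u$.

As in \cite{HNT}, the theorem has two consequences.

\begin{Corollary}\label{values}
Let $k\ge2$ and $m\ge3$. There is a $d$-dimensional lattice polytope with
$h^*$-polynomial $1+(m-2)t^k+t^{2k}$ precisely in the following cases:
\begin{itemize}
\item $m\in\{3,4,6,8\}$ and $d\ge3k-1$;
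\item $m=2^\ell$ with $\ell\ge4$, $2^{\ell-3}$ divides $k$, and $d\ge4k-1$;
\item $m=3^\ell$ with $\ell\ge2$, $3^{\ell-2}$ divides $k$, and $d\ge3k-1$.
\end{itemize}
\end{Corollary}

The value $m=9$ with $k\ge2$ is missing from Corollary~1.1 in the arXiv
version of \cite{HNT}, although the main theorem there includes it.

\begin{Corollary}\label{unique}
Given $k\ge2$, $m\ge3$ and $d$, there is up to isomorphism at most one
$d$-dimensional lattice polytope which has $h^*$-polynomial
$1+(m-2)t^k+t^{2k}$ and is not a lattice pyramid.
\end{Corollary}

\subsection{Organization of the paper}

Section~2 sets up the dictionary and the averaging formula. Section~3 contains
the statement of the classification, its proof, and the deduction of the two
corollaries.

\section{The approach via finite groups}

\subsection{The correspondence to subgroups}

We follow the notation of \cite{BH2,HNT}. Identify $\RR/\ZZ$ with $[0,1)$.
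For $y=(y_0,\ldots,y_d)\in[0,1)^{d+1}$, define the \emph{height}
$\heit(y)=\sum_i y_i\in\RR$ and the \emph{support}
$\supp(y)=\{i:y_i\ne0\}$. The $i$-th coordinates of $y$ and $-y$ add up to
$1$ if $i\in\supp(y)$, and both vanish otherwise. Hence
\begin{equation}\label{supp}
\sharp\supp(y)=\heit(y)+\heit(-y).
\end{equation}

To a lattice simplex $\Delta\subset\RR^d$ with vertices $v_0,\ldots,v_d$,
where $d\ge1$, one attaches the finite group
\[
\Lambda_\Delta=\Bigl\{y\in[0,1)^{d+1}:
\sum_{i=0}^d y_i(v_i,1)\in\ZZ^{d+1}\Bigr\}.
\]
Its elements correspond to the lattice points in the fundamental
parallelepiped of the cone over $\Delta$. Therefore (see
\cite[Chapter~3]{BR})
\begin{equation}\label{hstar}
h^*_\Delta(t)=\sum_{y\in\Lambda_\Delta}t^{\heit(y)}.
\end{equation}

The rest of the dictionary is also standard; we include the argument for
completeness.

\begin{Proposition}[\cite{BH2,Nill}]\label{dict}
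The group $\Lambda_\Delta$ determines $\Delta$ up to isomorphism, and every
finite subgroup of $(\RR/\ZZ)^{d+1}$ with integral heights is of the form
$\Lambda_\Delta$. The simplex $\Delta$ is a lattice pyramid exactly when some
coordinate vanishes on all of $\Lambda_\Delta$.
\end{Proposition}

\begin{proof}
In the basis $(v_0,1),\ldots,(v_d,1)$ of $\RR^{d+1}$, the integer lattice
becomes $L=\ZZ^{d+1}+\Lambda_\Delta$. The simplex becomes the convex hull of
the unit vectors, in the affine lattice $L_1$ of points of $L$ with
coordinate sum $1$. This recovers $\Delta$ from $\Lambda_\Delta$, and the same
recipe realizes any finite group with integral heights. Finally, the $i$-th
vertex has lattice distance one from the opposite facet exactly when the
$i$-th coordinate is integral on $L_1$, that is, when it vanishes on
$\Lambda_\Delta$.
\end{proof}

\subsection{The mean height of a subgroup}

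Let $\pi_i$ denote the projection $y\mapsto y_i$.

\begin{Lemma}\label{mean}
Every finite subgroup $H\subset(\RR/\ZZ)^{d+1}$ satisfies
\[
\sum_{i=0}^d\Bigl(1-\frac{1}{\sharp\pi_i(H)}\Bigr)
=\frac{2}{\sharp H}\sum_{y\in H}\heit(y).
\]
\end{Lemma}

\begin{proof}
If $\sharp\pi_i(H)=n$, then $\pi_i(H)=\{0,1/n,\ldots,(n-1)/n\}$. The
homomorphism $\pi_i$ takes these values equally often on $H$, so its mean is
$\frac12(1-1/n)$. Now sum over $i$.
\end{proof}

\section{The classification of simplices with palindromic $h^*$-trinomials}

\subsection{The main result}

For a matrix $M$, let $M^{[a]}$ be the matrix obtained by repeating each
column $a$ times. For $p\in\{2,3\}$ and $\ell\ge1$, let $M_{p,\ell}$ be the
$\ell\times p^{\ell-1}$ matrix whose columns are all the vectors in
$\{0,1/p,\ldots,(p-1)/p\}^\ell$ with last entry $1/p$.

\begin{Theorem}[{\cite[Theorem~3.1]{HNT}}]\label{main}
Let $m\ge3$ and $k\ge2$. Suppose that the $d$-dimensional lattice simplex
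$\Delta$ is not a lattice pyramid and that
$h^*_\Delta(t)=1+(m-2)t^k+t^{2k}$. Then one of the following holds, and after
a permutation of the coordinates the rows of the indicated matrix generate
$\Lambda_\Delta$.
\begin{itemize}
\item[(a)] Either $d=3k-1$ and $m=3,4,6$ or $8$, with the respective matrices
\[
\begin{pmatrix}\frac13&\frac13&\frac13\end{pmatrix}^{[k]},\quad
\begin{pmatrix}\frac14&\frac14&\frac12\end{pmatrix}^{[k]},\quad
\begin{pmatrix}\frac16&\frac13&\frac12\end{pmatrix}^{[k]},\quad
\begin{pmatrix}\frac12&0&\frac12\\[2pt]
\frac14&\frac14&\frac12\end{pmatrix}^{[k]},
\]
or $d=4k-1$ and $m=4$, with the matrix
\[
\begin{pmatrix}\frac12&0\\[2pt] \frac12&\frac12\end{pmatrix}^{[2k]}.
\]
\item[(b)] $k=2^{\ell-3}a$, $m=2^\ell$ and $d=2^{\ell-1}a-1$ for integers
$a\ge1$ and $\ell\ge3$ with $(a,\ell)\ne(1,3)$. The matrix is
$M_{2,\ell}^{[a]}$.
\item[(c)] $k=3^{\ell-2}a$, $m=3^\ell$ and $d=3^{\ell-1}a-1$ for integers
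$a\ge1$ and $\ell\ge2$ with $(a,\ell)\ne(1,2)$. The matrix is
$M_{3,\ell}^{[a]}$.
\end{itemize}
Conversely, each of these groups belongs to a simplex with the stated
properties.
\end{Theorem}

In \cite{HNT}, cases (b) and (c) are written in terms of the generator matrix
$A$ of the simplex code, which has one nonzero column from each line through
the origin in $\FF_p^{\ell-1}$. The columns of $(A,0)$ for $p=2$, and those
of $(A,-A,0)$ for $p=3$, run through $\FF_p^{\ell-1}$ exactly once. Dividing
by $p$ and appending the row $(1/p,\ldots,1/p)$ gives $M_{p,\ell}$, so the
two formulations agree.

\begin{Example}
For $k=2$, cases (b) and (c) give the matrices $M_{2,3}^{[2]}$, $M_{2,4}$ and
$M_{3,2}^{[2]}$, with $m=8$, $16$ and $9$. Here
\[
M_{2,3}=\begin{pmatrix}0&\frac12&0&\frac12\\[2pt] 0&0&\frac12&\frac12\\[2pt]
\frac12&\frac12&\frac12&\frac12\end{pmatrix},\qquad
M_{3,2}=\begin{pmatrix}0&\frac13&\frac23\\[2pt]
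\frac13&\frac13&\frac13\end{pmatrix}.
\]
\end{Example}

\subsection{A preliminary result}

Let $\Delta$ be as in the theorem, and put $\Lambda=\Lambda_\Delta$ and
$n_i=\sharp\pi_i(\Lambda)$. By Proposition~\ref{dict}, $n_i\ge2$ for all $i$.
By \eqref{hstar}, the group $\Lambda$ consists of $\zero$, one element of
height $2k$, and $m-2$ elements of height $k$.

The next lemma is the group version of the familiar fact that the cone over a
Gorenstein polytope contains a lattice point at lattice distance one from
every facet (see \cite{BN}). Averaging gives a direct proof.

\begin{Lemma}\label{unit}
The vector $u=(1/n_0,\ldots,1/n_d)$ lies in $\Lambda$, and $-u$ is the element
of height $2k$.
\end{Lemma}

\begin{proof}
Let $x\in\Lambda$ have height $2k$. The mean height of $\Lambda$ is $k$, so
Lemma~\ref{mean} gives $\sum_i(1-1/n_i)=2k=\sum_i x_i$. As $x_i\le1-1/n_i$
for each $i$, equality holds for each $i$. Thus $-x=u$.
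\end{proof}

Together with \eqref{supp}, this shows that
\begin{equation}\label{weight}
\sharp\supp(y)=2k\quad\text{for all }y\in\Lambda\setminus\{\zero,u,-u\},
\end{equation}
while $u$ and $-u$ have no zero coordinate.

\subsection{Proof of Theorem \ref{main}}

We distinguish two cases according to the order of $u$
(Sections~\ref{caseone} and~\ref{casetwo}). The converse is checked in
Section~\ref{converse}.

\subsection{The case where $u$ has order $2$ or $3$}\label{caseone}

Let $p$ be the order of $u$. Then $n_i=p$ for all $i$. Hence $\Lambda$ is a
vector space over $\FF_p$, say of dimension $\ell$, and each $\pi_i$ is a
nonzero linear form on it, with values in $\frac1p\ZZ/\ZZ\cong\FF_p$. We have
$m=p^\ell$, and $\heit(-u)=2k$ reads
\begin{equation}\label{length}
(d+1)(1-1/p)=2k.
\end{equation}
Choose a basis of $\Lambda$ ending with $u$, and write it as the rows of a
matrix $M$. Every column of $M$ is then a column of $M_{p,\ell}$.

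Suppose that the $j$-th column occurs $a$ times in $M$, and let
$H=\{y\in\Lambda:y_j=0\}$. A form $\pi_i$ vanishes on $H$ if and only if it is
a multiple of $\pi_j$. As $\pi_i(u)=\pi_j(u)\ne0$, this means $\pi_i=\pi_j$,
which holds for exactly $a$ indices $i$. Moreover, $H$ has $p^{\ell-1}$
elements and does not contain $-u$, so its nonzero elements have height $k$.
Lemma~\ref{mean} for $H$ therefore says
\[
(d+1-a)(1-1/p)=2k\,(1-1/p^{\ell-1}).
\]
Dividing by \eqref{length}, we get $a=(d+1)/p^{\ell-1}$, independently of
$j$. Thus $M$ has $p^{\ell-1}$ distinct columns, each occurring $a$ times.
In other words, $M=M_{p,\ell}^{[a]}$ up to the order of the columns.

For $p=2$, we have $d+1=4k=2^{\ell-1}a$, and $\ell\ge2$ since $m\ge3$. This is
the last matrix of (a) if $\ell=2$, and case (b) if $\ell\ge3$. For $p=3$, we
have $d+1=3k=3^{\ell-1}a$. This is the first matrix of (a) if $\ell=1$, and
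case (c) if $\ell\ge2$. The pairs $(a,\ell)$ excluded in (b) and (c) are those
with $k=1$.

\subsection{The case where $u$ has order at least $4$}\label{casetwo}

Now $u\ne-u$, so $\heit(u)=k$, and \eqref{supp} gives
$d+1=\sharp\supp(u)=3k$. Hence, by \eqref{weight},
\begin{equation}\label{zeros}
\text{an element of $\Lambda$ with more than $k$ zero coordinates is $\zero$.}
\end{equation}

We first determine $u$. Let $S=\{i:n_i\ge3\}$ and $T=\{i:n_i=2\}$. Since
$S=\supp(2u)$ and $2u\notin\{\zero,u,-u\}$, we have $\sharp S=2k$ and
$\sharp T=k$. So $\heit(u)=k$ says that the $2k$ numbers $1/n_i$, $i\in S$,
have mean $1/4$. If none of them is $1/3$, they all equal $1/4$. If $n_j=3$
for some $j$, then $6u$ vanishes on $T\cup\{j\}$, so $6u=\zero$ by
\eqref{zeros}. In that event each of the numbers is $1/3$ or $1/6$, and the
mean forces $k$ of each. After permuting coordinates, we therefore have
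\[
u=\begin{pmatrix}\frac16&\frac13&\frac12\end{pmatrix}^{[k]}
\qquad\text{or}\qquad
u=\begin{pmatrix}\frac14&\frac14&\frac12\end{pmatrix}^{[k]},
\]
with $n_0=6$ or $n_0=4$, respectively.

Let $H=\{y\in\Lambda:y_0=0\}$. Since $u_0$ generates $\pi_0(\Lambda)$, the
group $\Lambda$ is generated by $u$ and $H$, and $m=n_0\cdot\sharp H$. For
$y\in H$, the element $2y$ vanishes on $T\cup\{0\}$, so it is $\zero$ by
\eqref{zeros}. Thus all coordinates of $y$ lie in $\{0,1/2\}$.

\smallskip\noindent
\underline{$n_0=6$}: Each $y\in H$ vanishes at the index $0$ and at the $k$
indices with $n_i=3$. By \eqref{zeros}, $H=\{\zero\}$. This is case (a) with
$m=6$.

\smallskip\noindent
\underline{$n_0=4$}: If $H=\{\zero\}$, we are in case (a) with $m=4$ and
$d=3k-1$. Otherwise, let $y\in H\setminus\{\zero\}$ have $r$ nonzero
coordinates in $S$ and $r'$ in $T$. Adding $2u$ exchanges $0$ and $1/2$ on $S$
and changes nothing on $T$. The element $y+2u$ has $0$-th coordinate $1/2$, so
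it is none of $\zero,u,-u$. Applying \eqref{weight} to $y$ and to $y+2u$ gives
\[
r+r'=2k=(2k-r)+r',
\]
whence $r=r'=k$. So $y$ equals $1/2$ on all of $T$ and on half of $S$. In
particular, any two nonzero elements of $H$ agree on $T\cup\{0\}$, and hence
coincide by \eqref{zeros}. Thus $H=\{\zero,y\}$, and $y,u$ are the rows of the
matrix in (a) with $m=8$.

\subsection{The converse and the corollaries}\label{converse}

No matrix in Theorem~\ref{main} has a zero column. By \eqref{hstar} and
Proposition~\ref{dict}, it remains to check that each group has order $m$,
that one element has height $2k$, and that all other nonzero elements have
height $k$.

The matrices in (b) and (c), and the first and last in (a), have the form
$M_{p,\ell}^{[a]}$ and satisfy \eqref{length}. The group then consists of the
tables of values of the $p^\ell$ affine functions $\FF_p^{\ell-1}\to\FF_p$,
divided by $p$ and repeated $a$ times. A nonconstant affine function takes all
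values equally often, so it has height $\frac12(d+1)(1-1/p)=k$. The constant
functions have heights $0,2k$ if $p=2$, and $0,k,2k$ if $p=3$.

The three remaining groups arise by repeating each coordinate $k$ times in
\begin{align*}
G_4&=\tfrac14\{(0,0,0),(1,1,2),(2,2,0),(3,3,2)\},\\
G_6&=\tfrac16\{(0,0,0),(1,2,3),(2,4,0),(3,0,3),(4,2,0),(5,4,3)\},\\
G_8&=G_4\cup\tfrac14\{(2,0,2),(3,1,0),(0,2,2),(1,3,0)\}.
\end{align*}
In each list, one element has height $2$ and the other nonzero elements have
height $1$. Theorem~\ref{main} is proved.\qed

\begin{proof}[Proof of Corollaries \ref{values} and \ref{unique}]
Since $k\ge2$, a lattice polytope with the given $h^*$-polynomial has
$h_1^*=0$ and is a simplex. These polytopes are therefore exactly the
simplices of Theorem~\ref{main} and their iterated lattice pyramids, which
gives Corollary~\ref{values}. The theorem lists at most one matrix for each
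triple $(k,m,d)$, so Corollary~\ref{unique} follows from
Proposition~\ref{dict}.
\end{proof}

\end{document}
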